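\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{lemmaIntro}[theoremIntro]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\qh}{q_{\mathrm{halt}}}
\newcommand{\fw}{{\triangleright}}
\newcommand{\bw}{{\triangleleft_r}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Turing complete steady states via a shear]{Turing complete Navier-Stokes steady states via\\ a shear of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
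Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas proved that a closed Riemannian $3$-manifold with a nowhere vanishing harmonic $1$-form carries, after a deformation of its metric, a Turing complete stationary solution of the Navier-Stokes equations. We give a short and self-contained proof. The deformation is an explicit shear, which lets one add to a harmonic field any divergence-free field orthogonal to it. The argument only needs the first Betti number to be positive, and without this condition every viscous steady state is zero.
\end{abstract}

\maketitle

\section*{Significance Statement}

On a suitably curved space, the particles of a steady viscous fluid can run any computer program, so that no algorithm predicts where they will go. The known proof combines several theorems from topology, symplectic geometry and reversible computation. Here the same conclusion is reached by elementary means: the metric is given by one formula, and the computer by four substitutions acting on digits.

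\section{Introduction}

Moore \cite{Moore} asked in 1991 whether a fluid can compute, and Tao \cite{Tao} later suggested that such an ability could be a route to blow-up for the Navier-Stokes equations. Turing complete steady Euler flows were then found on a Riemannian $3$-sphere \cite{CMPP} and in Euclidean space \cite{CMP}; see also \cite{CGM}. The first viscous steady states of this kind are due to Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{DGMP}. More recently, computation was realized on the flat torus with the help of an external force \cite{OAI}. The purpose of this article is to give a simpler proof of the theorem of \cite{DGMP}, in which there is no force.

Let $(M,g)$ be a smooth closed Riemannian $3$-manifold, orientable or not. The stationary Navier-Stokes equations with viscosity $\nu\ge0$, for a velocity $X$ and a pressure $p$, are
\begin{equation}\label{eq:NS}
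\nabla_XX+\nu\Delta X=-\nabla p,\qquad \diver X=0.
\end{equation}
Here $\Delta=dd^*+d^*d$ acts on $X$ through the dual form $\alpha=g(X,\cdot)$. (The viscous term is written with the opposite sign in \cite{DGMP}, which affects nothing below.) The field $X$ is \emph{harmonic} if $d\alpha=0$ and $\diver X=0$, and $(M,g)$ is \emph{Hodge-admissible} if it has a harmonic field without zeros. Turing completeness is recalled in Definition~\ref{def:TC}.

\begin{theoremIntro}\label{T:main}
Let $(M,g)$ be a Hodge-admissible $3$-manifold or, more generally, a closed Riemannian $3$-manifold with a harmonic field $X\not\equiv0$. There are a smooth path of metrics $g_\epsilon$, $0\le\epsilon\le1$, with $g_0=g$, and a Turing complete vector field $X_1$ that solves \eqref{eq:NS} on $(M,g_1)$ for every $\nu\ge0$.

The metrics $g_\epsilon$ agree with $g$ outside a solid torus and have the same volume density as $g$, and $g_1(X_1,\cdot)=g(X,\cdot)$.
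\end{theoremIntro}

The Hodge-admissible case is \cite[Theorem 1]{DGMP}. Our proof rests on the following piece of linear algebra.

\begin{lemmaIntro}[The shear lemma]\label{L:shear}
Let $X$ be harmonic on $(M,g)$, with dual form $\alpha$. Let $W$ be a divergence-free field, supported away from the zeros of $X$, with $\alpha(W)=0$. For $\epsilon\in\R$ put
\begin{equation}\label{eq:shear}
g_\epsilon(v,w)=g(S_\epsilon v,S_\epsilon w),\qquad S_\epsilon v=v-\epsilon\,\frac{\alpha(v)}{\alpha(X)}\,W,
\end{equation}
where $S_\epsilon$ is the identity off the support of $W$. Then $g_\epsilon$ is a metric with the same volume density as $g$, and $X+\epsilon W$ is harmonic for $g_\epsilon$, with dual form $\alpha$.
\end{lemmaIntro}

On a suitable solid torus, $X$ is a multiple of the suspension of a time-periodic planar Hamiltonian flow. Changing the Hamiltonian adds to $X$ a field $W$ as in the lemma. So we may replace the Hamiltonian by one that computes, and this is the whole proof.

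The plan of placing a computing disk map in a solid torus transverse to $\ker\alpha$ is that of \cite{DGMP}. There it is carried out by passing to a cosymplectic structure, finding the torus through Calabi's theorem \cite{Calabi}, trivializing the mapping torus of the disk map by an isotopy (which exists by \cite{Smale}), gluing two closed $2$-forms with a correction that keeps the result nondegenerate, and constructing a metric adapted to the glued form. The disk map is quoted from \cite{CMPP}, and depends in turn on reversible universal machines, generalized shifts and Moser's method. Formula \eqref{eq:shear} removes the gluing, its positivity estimate and the reconstruction of the metric. We also write down the Hamiltonian directly, so none of the results just listed is needed. We take for granted only Poincar\'e recurrence, basic differential topology, and the fact that a Turing machine can work on a one-sided tape.

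Several ingredients are old. Finding closed transversals by recurrence is classical (compare \cite{Calabi}), and the normal form of $\alpha$ near one is in \cite[Lemma 4.5]{DGMP}. Adding a Hamiltonian field to a Reeb field is a standard operation in cosymplectic mechanics \cite[Proposition 2.1]{GIMP}, and Lemma~\ref{L:shear} supplies a metric to go with it. On the computational side, we use Bennett's idea of recording the history \cite{Bennett} and Moore's coding by rectangles \cite{Moore}, first made area preserving on the disk in \cite{CMPP}. The closest construction is that of \cite[Sections 3--4]{OAI}, which combines a recording machine, odd digits and cut-off quadratic Hamiltonians. We follow the same outline. Its table of seven rules on three tracks is replaced by four substitutions on one track, and its collision-avoiding schedule by a dilation, which is an area-preserving version of the shrink-and-move step in \cite[Proposition 5.1]{CMPP}.

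Section~\ref{sec:shear} proves Lemma~\ref{L:shear}. Section~\ref{sec:Turing} constructs the Hamiltonian, and Section~\ref{sec:main} inserts it into the fluid.

\section{Proof of the shear lemma - Lemma~\ref{L:shear}}\label{sec:shear}

Since $\alpha(W)=0$, we have
\[
(S_\epsilon-\mathrm{Id})^2=0,\qquad S_\epsilon(X+\epsilon W)=X,\qquad \alpha\circ S_\epsilon=\alpha .
\]
The first identity gives $\det S_\epsilon=1$. Hence $g_\epsilon$ is a metric with the volume density of $g$, and $X+\epsilon W$ is divergence-free for it. The other two give
\[
g_\epsilon(X+\epsilon W,v)=g(X,S_\epsilon v)=\alpha(v),
\]
so the dual of $X+\epsilon W$ is the closed form $\alpha$. \qed

\section{A Turing Complete Hamiltonian System}\label{sec:Turing}

\subsection{Turing machines and Turing completeness}

As in \cite{DGMP}, a \emph{tape} is a finitely supported sequence $t\in\{0,1\}^{\Z}$. An \emph{initial configuration} $c$ of a machine consists of its initial state and an input tape. If the machine halts, its \emph{output} is the tape at that moment, indexed from the head.

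\begin{definition}[{\cite[Definition 3.2]{DGMP}}]\label{def:TC}
A vector field on $M$ is \emph{Turing complete} if, for some universal Turing machine $T_U$, there are computable points $p_c$ and computable open sets $U_{c,t}$ in $M$ with the following property: $T_U$ halts on $c$ with output $t$ if and only if the forward trajectory of $p_c$ meets $U_{c,t}$.
\end{definition}

Computability refers to coordinates in a chart. Our points will be rational and our open sets will be boxes with rational corners, independent of $c$, all in one chart. Both are read off from $c$ and $t$ without running the machine.

Fix a universal machine $T_U$ and let $\Sone=\R/\Z$. For a function $F(x,y,\theta)$, with $\theta\in\Sone$ playing the role of time, write
\[
Z_F=F_y\,\partial_x-F_x\,\partial_y .
\]

\begin{proposition}\label{P:ham}
Let $D_0\subset\R^2$ be an open disk centered at $0$. There are $H\in C_c^\infty(D_0\times\Sone)$, vanishing for $|\theta|\le\frac14$, rational points $z_c\in D_0$ computable from $c$, and open rational rectangles $V_t\subset D_0$ computable from $t$, such that the time-one map $f$ of $Z_H$ satisfies
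\[
T_U\text{ halts on $c$ with output $t$}\iff f^n(z_c)\in V_t\text{ for some }n\ge0 .
\]
\end{proposition}

\subsection{Moving rectangles}

\begin{lemma}\label{L:rect}
Let $P_1,\dots,P_m\subset\R^2$ be disjoint closed rectangles. Let $A_i$ be affine maps with linear parts $L_i=\diag(\lambda_i,\lambda_i^{-1})$, $\lambda_i>0$, such that the $A_i(P_i)$ are disjoint. Then there is $H\in C_c^\infty(\R^2\times\Sone)$, vanishing for $|\theta|\le\frac14$, such that the time-one map of $Z_H$ equals $A_i$ on $P_i$ for each $i$.
\end{lemma}

\begin{proof}
Pick $a_i\in P_i$ and put $b_i=A_i(a_i)$. Choose smooth paths $\gamma_i(\tau)$, $0\le\tau\le1$, from $a_i$ to $b_i$, with $\gamma_i(\tau)\ne\gamma_j(\tau)$ for $i\neq j$. This is possible because the collisions form finitely many subspaces of codimension two in $\R^{2m}$. For a large $N$, move each $z\in P_i$ along the three consecutive paths
\[
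z+\tau Na_i,\qquad (1+N)\gamma_i(\tau)+L_i^\tau(z-a_i),\qquad A_i(z)+(1-\tau)Nb_i .
\]
The rectangles never meet. In the first stage, convexity gives $P_i+\tau Na_i\subset(1+\tau N)P_i$, and these dilates are disjoint. The third stage is the same for the $A_i(P_i)$. In the second, the diameters are bounded independently of $N$, while the distances between the points $(1+N)\gamma_i(\tau)$ tend uniformly to infinity with $N$.

Reparametrize the motion so that it is smooth in $\theta\in[0,1]$ and at rest outside $[\frac14,\frac34]$. Each $P_i$ moves by area-preserving affine maps. Its velocity field is therefore affine and divergence-free, so it equals $Z_{H_i}$, where $H_i(\cdot,\theta)$ is a polynomial of degree at most two without constant term. The rectangles sweep out disjoint compact subsets of $\R^2\times[0,1]$. Take $H=\sum\chi_iH_i$, where $\chi_i$ is a compactly supported cutoff equal to $1$ near the $i$th of these sets and to $0$ near the others.
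\end{proof}

\subsection{Proof of Proposition~\ref{P:ham}}

We turn the machine into a list of substitutions, and the substitutions into maps of rectangles.

\smallskip\noindent\emph{Step 1: the machine.}
Encode a tape $t$ by the word $\bar t=1^k0\,t_{-k}\cdots t_k$, with $k\geq0$ minimal such that $t$ is supported in $[-k,k]$. No code is a prefix of another. Let $\bar c$ be the code of the input tape of $c$. The partial map from $\bar c$ to the code of the output of $T_U$ is computable. It is thus computed by a machine $T$ with a one-sided tape \cite[Chapter 7]{HU}, which never runs off the left end and, if it halts, has its head on the first letter of the result.

Let $Q\ni q_0,\qh$ be the set of states of $T$, and $\Gamma$ its alphabet, with blank $\square$. Write a configuration of $T$ as its tape with the state inserted before the scanned letter, so that the run starts at $w_0=q_0\,\bar c\,\square\square\cdots$. An instruction that moves right is a rule $qa\to bq'$, and one that moves left is a family of rules $eqa\to q'eb$, $e\in\Gamma$. Add the rule $\qh\to\qh$, so that the run $w_0,w_1,\dots$ is always infinite. We obtain a finite set $\mathcal R$ of length-preserving rules
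\[
r\colon\ u\,q\,v\to u'q'v'\qquad(u,v,u',v'\text{ words in }\Gamma).
\]
As $T$ is deterministic, any two left sides, aligned at the state, differ at some position that they share.

\smallskip\noindent\emph{Step 2: recording the history.}
Let $\mathcal A$ be the disjoint union of $\Gamma$, $Q$, $\mathcal R$, a letter $\#$, and \emph{cursors} $\fw$ and $\bw$ for $r\in\mathcal R$. We use bi-infinite words in $\mathcal A$ with exactly one cursor, always indexed so that the cursor is at position $0$. A finite word of this kind is a \emph{pattern}. For all $s\in\Gamma\cup\mathcal R$ and all rules $r$ as above, consider the substitutions
\[
\begin{array}{ll@{\qquad\quad}ll}
\text{(a)}& \fw\,s\ \to\ s\,\fw, & \text{(b)}& u\,\fw\,q\,v\ \to\ u'\,\bw\,q'v',\\[4pt]
\text{(c)}& s\,\bw\ \to\ \bw\,s, & \text{(d)}& \#\,\#\,\bw\ \to\ \#\,\fw\,r .
\end{array}
\]
Each preserves length. Any two left sides differ at a shared position: those with $\fw$ are told apart by the next letter or by determinism, and those with $\bw$ by the preceding letter. The same holds for the right sides: those with $\bw$ are told apart by the next letter, and those with $\fw$ by the preceding letter or, if that is $\#$, by the next one.

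Start from $\cdots\#\#\,\fw\,w_0$. The cursor runs right to the state by (a), performs a step $r$ of $T$ by (b), runs back by (c), and writes $r$ over the last $\#$ by (d). After $n$ such rounds the word is
\[
\cdots\#\#\,\fw\,r_n\cdots r_1\,w_n ,
\]
where $r_j$ is the rule used at step $j$. The process therefore never stops. Since no code is a prefix of another,
\begin{equation}\label{eq:halt}
T_U\text{ halts on $c$ with output $t$}\iff\text{the pattern }\fw\,\qh\,\bar t\text{ appears at some time.}
\end{equation}

\smallskip\noindent\emph{Step 3: digits.}
Identify $\mathcal A$ with the odd digits $1,3,\dots,B-2$ in base $B=2|\mathcal A|+1$. Assign to a word $(s_j)_{j\in\Z}$ the point $(0.s_0s_1\dots,\ 0.s_{-1}s_{-2}\dots)$, and to a pattern $s_{-k}\cdots s_{l-1}$ the rectangle
\[
(0.s_0\dots s_{l-1},\ 0.s_{-1}\dots s_{-k})+[0,B^{-l}]\times[0,B^{-k}].
\]
Distinct letters differ by at least $2$, so patterns that differ at a shared position have disjoint rectangles. Also, the digits $0$ and $B-1$ are not used. Thus the point of a word lies in the interior of the rectangle if the word contains the pattern, and outside the rectangle otherwise.

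A substitution replaces a pattern with lengths $(k,l)$ by one with lengths $(k',l')$ and keeps both tails. On points it therefore acts by the affine map from the first rectangle onto the second with linear part $\diag(B^{l-l'},B^{k-k'})$. The determinant is $1$ because $k+l=k'+l'$. By Step 2 the source rectangles are disjoint, and so are the targets. Lemma~\ref{L:rect} gives a Hamiltonian $H$ whose time-one map performs every substitution.

Let $z_c$ be the point of $\cdots\#\#\,\fw\,w_0$, which is rational because both tails are eventually constant. Let $V_t$ be the interior of the rectangle of $\fw\,\qh\,\bar t$. Then \eqref{eq:halt} is the required equivalence. Finally, to fit everything into $D_0$, replace $H$, $z_c$, $V_t$ by $\kappa^2H(\cdot/\kappa,\theta)$, $\kappa z_c$, $\kappa V_t$ for a small rational $\kappa>0$. This conjugates the flow by $z\mapsto\kappa z$. \qed

\section{Proof of the main theorem - Theorem~\ref{T:main}}\label{sec:main}

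\subsection{Harmonic fields are steady states}

Every vector field $X$ with dual form $\alpha$ satisfies
\[
g(\nabla_XX,\cdot)=\iota_Xd\alpha+\tfrac12\,d|X|^2 .
\]
If $X$ is harmonic, then $d\alpha=0$ and $d^*\alpha=-\diver X=0$, so $\Delta X=0$. This gives the well-known fact that $X$ solves \eqref{eq:NS} for every $\nu$, with $p=-\frac12|X|^2$.

\subsection{Harmonic fields as Hamiltonian flows}

Let $\mu$ be the volume density of $g$.

\begin{lemma}\label{L:tube}
Let $X\not\equiv0$ be a harmonic field on $(M,g)$, with dual form $\alpha$. There is an open solid torus $D\times\Sone\subset M$, with $D\subset\R^2$ a disk centered at $0$, on which
\[
\alpha=a\,d\theta,\qquad \mu=h^{-1}\,|dx\,dy\,d\theta|,\qquad X=h\,(\partial_\theta+Z_K)
\]
for a constant $a>0$ and smooth functions $h>0$ and $K$.
\end{lemma}

\begin{proof}
The flow $\phi^s$ of $X$ preserves $\mu$, so by Poincar\'e recurrence there is a recurrent point $m$ with $X(m)\ne0$. Fix a convex chart around $m$, a small $\delta>0$, and a cutoff $\psi$ equal to $1$ near $0$ and to $0$ near $\delta$. Take $\tau>\delta$ with $\phi^\tau(m)$ very close to $m$, and close the arc $\phi^{[0,\tau]}(m)$ into a smooth loop by replacing its initial piece with
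\[
(1-\psi(s))\,\phi^s(m)+\psi(s)\,\phi^{s+\tau}(m),\qquad 0\le s\le\delta .
\]
The change is $C^1$-small and $\alpha(X)>0$ along the orbit, so $\alpha$ is positive on the velocity of the loop. Traverse the loop twice, so that it preserves orientation, and perturb it to an embedding, as is possible in dimension three. We get a circle $\gamma$ with $\alpha(\gamma')>0$ and trivial normal bundle. Let $(x_0,y)$ be the transverse coordinates of a tubular neighbourhood, so that $\gamma=\{x_0=y=0\}$.

Put $a=\int_\gamma\alpha$. On the tube the closed form $\alpha/a$ has integer periods, so it equals $d\theta$ for a function $\theta$ with values in $\Sone$. This function maps $\gamma$ diffeomorphically onto $\Sone$, so $(x_0,y,\theta)$ are coordinates on a thinner tube. Set $h=d\theta(X)=|X|^2/a>0$, write $h\mu=\rho\,|dx_0\,dy\,d\theta|$, and replace $x_0$ by the coordinate
\[
x=\int_0^{x_0}\rho(\sigma,y,\theta)\,d\sigma .
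\]
Then $h\mu=|dx\,dy\,d\theta|$. Restrict to a product $D\times\Sone$ in these coordinates and write $X=h(\partial_\theta+\xi\,\partial_x+\eta\,\partial_y)$. The equation $0=\diver X=h(\xi_x+\eta_y)$ says that $\xi\,dy-\eta\,dx$ is closed on each disk $D\times\{\theta\}$. Let $K(\cdot,\theta)$ be its primitive that vanishes at the center.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Take the solid torus of Lemma~\ref{L:tube}, a smaller concentric disk $D_0\subset D$, and $\chi\in C_c^\infty(D)$ equal to $1$ on $D_0$. Take $H$, $f$, $z_c$ and $V_t$ from Proposition~\ref{P:ham}, and define
\[
W=h\,Z_{H-\chi K},
\]
extended by zero to $M$. This field has compact support in the solid torus, where $X\neq0$. It has no $\partial_\theta$ component, so $\alpha(W)=0$, and it is divergence-free because $\mu=h^{-1}|dx\,dy\,d\theta|$. By Lemma~\ref{L:shear}, the field $X_1=X+W$ is harmonic for the metric $g_1$ of \eqref{eq:shear}, and so it solves \eqref{eq:NS} for every $\nu\ge0$. The same lemma gives the last sentence of the theorem.

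On $D_0\times\Sone$ we have
\[
X_1=h\,(\partial_\theta+Z_H),
\]
with $h$ bounded between positive constants. Since $H$ has compact support there, the trajectory of $p_c=(z_c,0)$ stays in $D_0\times\Sone$ and winds around it forever, following the flow of $Z_H$. In the slab $|\theta|<\frac14$, where $H=0$, the forward trajectory is vertical and lies over the points $f^n(z_c)$, $n\ge0$. By Proposition~\ref{P:ham}, it meets the box $U_{c,t}=V_t\times(-\frac14,\frac14)$ if and only if $T_U$ halts on $c$ with output $t$. \qed

\begin{remark}
Every area-preserving diffeomorphism of a disk that is the identity near the boundary is the time-one map of a compactly supported Hamiltonian \cite[Lemma 3.1]{CGM}. The argument above therefore realizes any such map, rescaled, as a return map, as in \cite[Proposition 4.3]{DGMP}. A reader who accepts the disk map of \cite{CMPP}, as \cite{DGMP} does, needs only Sections~\ref{sec:shear} and~\ref{sec:main}.
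\end{remark}

\begin{remark}
By Hodge theory, the hypothesis of Theorem~\ref{T:main} holds for every metric as soon as $b_1(M)>0$. For $\nu>0$ it cannot be weakened. Indeed, pairing \eqref{eq:NS} with $X$ and integrating gives $\nu\int_M|d\alpha|^2\mu=0$. Every smooth steady state is thus harmonic, and hence zero if $b_1(M)=0$.
\end{remark}

\section*{Conclusion}

Near a closed transversal, a harmonic field is a reparametrized Hamiltonian flow, and a shear of the metric changes its Hamiltonian at will while fixing the volume, the dual $1$-form and the pressure. This yields Turing complete viscous steady states on every closed $3$-manifold with positive first Betti number. As in \cite{DGMP}, the construction depends on the freedom to deform the metric and on modelling viscosity by the Hodge Laplacian. It does not address unforced flows for a prescribed metric.

\end{document}
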